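\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\renewcommand{\P}{{\mathbb{P}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Spheres, twisted polygons, and Griffiths inequalities]{Spheres, twisted polygons,\\ and Griffiths inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ginibre, spins with values in a circle satisfy the second Griffiths inequality for all positive definite pair interactions. We prove that this fails on every sphere of dimension at least two, including the group $\SU(2)$: a two-point function can decrease when a ferromagnetic bond is strengthened. The proof compares the fluctuations of a system of nine spins with those of its antiperiodic twist. We also disprove, for every $N\geq3$, the conjecture of Abdesselam that the $\Ort(N)$ model satisfies the second Griffiths inequality coefficientwise.
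\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:1}
\subsection{\unskip}
Let $S\subset\R^N$ be the unit sphere, with its uniform probability measure. Let $P_j$ be the Gegenbauer polynomial of degree $j$ attached to $S$, normalized by $P_j(1)=1$. Thus $P_1(t)=t$ and $P_2(t)=(Nt^2-1)/(N-1)$. By Schoenberg's theorem \cite{Schoenberg}, a polynomial $V$ defines a positive definite kernel $V(u\cdot v)$ on $S$ exactly when it is a nonnegative combination of the $P_j$. Define a \emph{ferromagnet} on a finite set $\Lambda$ of sites to be a function on $S^\Lambda$ given by a finite sum
$$H(\sigma)=\sum_{x,y\in\Lambda}\sum_{j\geq1}J_{xy}^{(j)}P_j(\sigma_x\cdot\sigma_y),\quad J_{xy}^{(j)}\geq0.$$
For any continuous $H$ on $S^\Lambda$, we write $\langle\cdot\rangle_H$ and $\Cov_H$ for expectation and covariance under the probability measure with density proportional to $e^{H}$.

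If $N=2$, then $P_j(\cos\theta)=\cos j\theta$. In this case Ginibre \cite{Ginibre} proved that every ferromagnet satisfies the \emph{second Griffiths inequality}
\begin{equation}\label{gks}
\Cov_H\big(P_j(\sigma_x\cdot\sigma_y),P_l(\sigma_u\cdot\sigma_v)\big)\geq0,
\end{equation}
extending the work of Griffiths \cite{Griffiths} and Kelly--Sherman \cite{KS} on Ising spins. Equivalently, every two-point function $\langle P_j(\sigma_x\cdot\sigma_y)\rangle_H$ is nondecreasing in every coupling. The proof uses the commutative group law of the circle. There is one higher-dimensional sphere which is a group, namely $S^3=\SU(2)$. Here $P_j(\sigma_x\cdot\sigma_y)$ is the normalized character of $\sigma_x\sigma_y^{-1}$ in the irreducible representation of dimension $j+1$, and a ferromagnet is a principal chiral model with nonnegative character couplings. The first Griffiths inequality survives in this setting (see Section \ref{sect:2.1}), which makes $N=4$ the natural test case for the following.

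\begin{problem}\label{mainproblem}
Does Ginibre's theorem \eqref{gks} extend to $\SU(2)$, or to any sphere with $N\geq3$?
\end{problem}

For $N=3$ and $4$, inequalities for individual components of the spins were found by Dunlop \cite{Dunlop} and Kunz--Pfister--Vuillermot \cite{KPV}, but these do not give monotonicity in isotropic couplings. Sylvester \cite{Sylvester} showed that the auxiliary inequality behind Ginibre's proof is false for $N\geq3$, and left open whether the Griffiths inequalities themselves fail. Herbst \cite{Herbst} proved that products of inner products are nonnegatively correlated when $H=0$. See \cite[Remark 4]{GdM} for a recent instance of the difficulties caused by the lack of monotonicity. Our first result answers Problem \ref{mainproblem} in the negative.

\begin{theorem}\label{mainthm}
Let $N\geq3$. There exist an odd integer $j$, a ferromagnet $H$ involving only $P_1$, $P_2$, and $P_j$, and sites $x,y,u,v$ such that
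$$\Cov_H\big(P_j(\sigma_x\cdot\sigma_y),\,\sigma_u\cdot\sigma_v\big)<0.$$
In particular, the second Griffiths inequality \eqref{gks} is false for $\SU(2)$.
\end{theorem}

We deduce this from a statement about the usual $\Ort(N)$ model, in which only $P_1$ enters the interaction. Consider nine spins $a_0,\dots,a_5,b_0,b_1,b_2\in S$. For $\tau\in\{\pm1\}$, put $a_6=\tau a_0$ and $b_3=\tau b_0$, and let
\begin{equation}\label{hamiltonian}
H_\tau=\sum_{m=0}^5a_m\cdot a_{m+1}+\sum_{i=0}^2b_i\cdot b_{i+1}+\sum_{i=0}^2a_{2i}\cdot b_i,\qquad F_j=\prod_{i=0}^2P_j(a_{2i}\cdot b_i).
\end{equation}
Thus $H_+$ is the ferromagnet on a hexagon and a triangle joined by three spokes, and $H_-$ is obtained from it by reversing the signs of two bonds. For $N=2$, such a reversal cannot increase the expectation of $F_j$ \cite{Ginibre,MMP}.

\begin{theorem}\label{mainthm2}
Let $N\geq3$ and $R>0$. There exist $\beta>0$ and an odd integer $j$ such that
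$$\langle F_j\rangle_{\beta H_-}>R\,\langle F_j\rangle_{\beta H_+}>0.$$
\end{theorem}

The reason is geometric. A ground state of $H_-$ runs along half of a great circle, and fluctuations normal to that circle are antiperiodic. They can therefore alternate in sign from each spoke to the next, although the number of spokes is odd. This alternating mode is stiffer than any mode of the spokes in the ferromagnet, and polynomials of high degree detect precisely the stiffest mode.

Our last result is about Taylor coefficients. Call a product of inner products $\sigma_x\cdot\sigma_y$ a \emph{monomial}. Given monomials $A,B,m_1,\dots,m_r$, let $H=\sum_iJ_im_i$ and $Z=\int e^H$. The \emph{coefficientwise second Griffiths inequality} asserts that all Taylor coefficients of the entire function $Z^2\Cov_H(A,B)$ of $(J_1,\dots,J_r)$ at the origin are nonnegative. It is true for $N\leq2$ by \cite{Ginibre}. Abdesselam \cite[Conjecture 1.1]{Abd} conjectured that it is true for every $N\geq3$, observing that Sylvester had found no counterexample to it. We show that it is in fact equivalent to the inequality refuted by Sylvester, and obtain the following.

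\begin{theorem}\label{mainthm3}
For every $N\geq3$, the coefficientwise second Griffiths inequality fails in a system of seven spins.
\end{theorem}

\begin{remark}
The degree $j$ in Theorem \ref{mainthm} is large, and $P_j$ has coefficients of both signs. A negative Taylor coefficient, on the other hand, need not produce a negative covariance. Our theorems therefore do not decide the second Griffiths inequality in the narrower setting where the observables are monomials and $H$ is a nonnegative combination of monomials. That setting includes the classical question, recalled in \cite{Herbst}, in which $H$ involves only $P_1$. We also do not address the part of \cite[Conjecture 1.1]{Abd} on complex projective spaces.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sect:2} describes the low temperature limit of products of Gegenbauer polynomials of high degree. In Section \ref{sect:3}, we find the ground states and Gaussian fluctuations of $H_\pm$, and prove Theorem \ref{mainthm2}. In Section \ref{sect:4}, we realize the sign $\tau$ as a bond variable of a larger ferromagnet, and prove Theorem \ref{mainthm}. Section \ref{sect:5}, which is independent of the others, contains the proof of Theorem \ref{mainthm3}.

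\section{Spins on spheres}\label{sect:2}
This section collects the analytic background. Section \ref{sect:2.1} recalls the properties of Gegenbauer polynomials that we need, and Section \ref{sect:2.2} combines them with Laplace's method. From now on $N\geq3$, and all integrals over spheres are taken with respect to uniform probability measures.

\subsection{Gegenbauer polynomials}\label{sect:2.1}
We will use the classical formula \cite[\S4.10]{Szego}
$$P_j(\cos\theta)=\int_{S^{N-2}}(\cos\theta+\sqrt{-1}\,\omega^1\sin\theta)^j\,d\omega,$$
where $\omega^1$ is the first coordinate of $\omega$. It shows that $|P_j|\leq1$ on $[-1,1]$, that $P_j(-t)=(-1)^jP_j(t)$, and that
\begin{equation}\label{mehler}
\lim_{j\to\infty}P_j\big(\cos(r/j)\big)=\int_{S^{N-2}}e^{\sqrt{-1}\,r\omega^1}\,d\omega
\end{equation}
uniformly for $r$ in bounded sets.

\begin{remark}
Suppose $N=4$, and let $\pi$ be the irreducible representation of $S=\SU(2)$ of dimension $j+1$. The group $S^\Lambda$ acts unitarily on the endomorphisms of $\pi$ by $v\mapsto\pi(\sigma_x)v\pi(\sigma_y)^{-1}$, and $P_j(\sigma_x\cdot\sigma_y)$ is a diagonal matrix coefficient of this action. A product of diagonal matrix coefficients is again one, and so has nonnegative integral. Expanding $e^H$ gives the well-known first Griffiths inequality: in a ferromagnet, every product of functions $P_j(\sigma_x\cdot\sigma_y)$ has nonnegative expectation.
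\end{remark}

\subsection{Low temperature}\label{sect:2.2}
We need Laplace's method in the presence of rotational symmetry.

\begin{definition}
Let $H$ be a smooth $\Ort(N)$-invariant function on $S^\Lambda$, and let $\sigma^0$ be a point where $H$ is maximal. Let $Q$ be the negative of the Hessian of $H$ at $\sigma^0$, a quadratic form on $T=\bigoplus_x(\sigma^0_x)^\perp$. We say that $H$ is \emph{nondegenerate} if its maximum is attained only on the $\Ort(N)$-orbit of $\sigma^0$, and $\ker Q$ is the tangent space of this orbit.
\end{definition}

In this situation, equip $T/\ker Q$ with the Gaussian measure of density proportional to $e^{-Q/2}$. A linear form $\ell$ on $T$ that vanishes on $\ker Q$ has variance
\begin{equation}\label{variance}
\Var(\ell)=\max_{\delta\in T}\big(2\ell(\delta)-Q(\delta)\big).
\end{equation}
Suppose that $(x_i,y_i)$ are finitely many pairs of sites with $\sigma^0_{x_i}=\sigma^0_{y_i}$, and put $X_i(\delta)=\delta_{x_i}-\delta_{y_i}$. The maps $X_i$ vanish on $\ker Q$, since an infinitesimal rotation moves equal spins equally. Let $\Omega$ be the product of the unit spheres of the spaces $(\sigma^0_{x_i})^\perp$, and for $\omega\in\Omega$ write
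$$\ell_\omega=\sum_i\omega_i\cdot X_i.$$

\begin{proposition}\label{laplace}
Let $H$ be nondegenerate, and fix $k>0$. As $j\to\infty$ with $\beta=j^2/k^2$, we have
$$\Big\langle\prod_iP_j(\sigma_{x_i}\cdot\sigma_{y_i})\Big\rangle_{\beta H}\longrightarrow\int_\Omega\exp\Big(-\frac{k^2}{2}\Var(\ell_\omega)\Big)\,d\omega.$$
\end{proposition}

\begin{proof}
The complement of an invariant tubular neighborhood of the orbit has exponentially small probability, and the observable is bounded by $1$. Since the observable and $H$ are invariant, integrals over the neighborhood reduce to integrals over a normal slice at $\sigma^0$, against a smooth positive density. We parametrize the slice by small vectors $\delta$ in a complement of $\ker Q$. On it we have
$$H=H(\sigma^0)-\tfrac12Q(\delta)+O(|\delta|^3),$$
with $Q$ positive definite. By dominated convergence, the law of $\sqrt\beta\,\delta$ tends to the Gaussian measure above.

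The angle $\theta_i$ between $\sigma_{x_i}$ and $\sigma_{y_i}$ equals $|X_i(\delta)|+O(|\delta|^2)$. Hence the variables $j\theta_i$ converge jointly in law to the variables $k|X_i|$. By \eqref{mehler}, the expectation in question tends to
$$\E\int_\Omega\prod_ie^{\sqrt{-1}\,k\,\omega_i\cdot X_i}\,d\omega=\int_\Omega\E\,e^{\sqrt{-1}\,k\ell_\omega}\,d\omega.$$
As $\ell_\omega$ is a centered Gaussian variable, this is the stated limit.
\end{proof}

\section{Twisted polygons}\label{sect:3}
We now turn to the functions $H_\pm$ of \eqref{hamiltonian}. We show in Section \ref{sect:3.1} that they are nondegenerate, and estimate the variances of the forms $\ell_\omega$ in Section \ref{sect:3.2}. Theorem \ref{mainthm2} is proved in Section \ref{sect:3.3}.

\subsection{Ground states}\label{sect:3.1}
For $L\geq3$ and a real sequence $\xi$ with $\xi_{m+L}=-\xi_m$, let
$$W_L(\xi)=2\cos(\pi/L)\sum_{m=0}^{L-1}\xi_m^2-2\sum_{m=0}^{L-1}\xi_m\xi_{m+1}.$$

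\begin{lemma}\label{wirtinger}
We have $W_L(\xi)\geq0$, with equality if and only if $\xi$ is a linear combination of the sequences $\cos(m\pi/L)$ and $\sin(m\pi/L)$.
\end{lemma}

\begin{proof}
The shift on antiperiodic sequences is orthogonal. Its complex eigenvectors are the sequences $\zeta^m$ with $\zeta^L=-1$. Among these $\zeta$, the real part is largest exactly for $\zeta=e^{\pm\sqrt{-1}\,\pi/L}$.
\end{proof}

Given orthonormal vectors $e,f\in\R^N$, write $\gamma(\theta)=e\cos\theta+f\sin\theta$.

\begin{proposition}\label{ground}
The functions $H_+$ and $H_-$ are nondegenerate. Moreover:
\begin{enumerate}
\item $H_+$ is maximal exactly when all nine spins are equal.
\item $H_-$ is maximal exactly when $a_m=\gamma(m\pi/6)$ and $b_i=a_{2i}$ for some orthonormal pair $(e,f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) is clear. For (2), apply Lemma \ref{wirtinger} to each coordinate. The three sums in $H_-$ are bounded by $6\cos(\pi/6)$, $3\cos(\pi/3)$, and $3$ respectively, and the configurations in (2) attain all three bounds. Conversely, equality in the first bound gives $a_m=e\cos(m\pi/6)+f\sin(m\pi/6)$ for some vectors $e,f$. These are orthonormal because $a_0$, $a_3$, and $a_1$ are unit vectors. Equality in the third bound gives $b_i=a_{2i}$. In each case the maximizers form one orbit, of dimension $N-1$ for $H_+$ and $2N-3$ for $H_-$.

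Next we compute the forms $Q_\pm$. If unit vectors $u,v$ are displaced along the sphere by tangent vectors $\delta,\delta'$, the term $u\cdot v$ contributes
\begin{equation}\label{bond}
(u\cdot v)(|\delta|^2+|\delta'|^2)-2\,\delta\cdot\delta'
\end{equation}
to the negative of the Hessian. Thus $Q_+$ is the sum of $|\delta-\delta'|^2$ over the twelve bonds, and its kernel has dimension $N-1$.

For $H_-$, write the displacements of $a_m$ and $b_i$ as
$$s_m\gamma'(m\pi/6)+\xi_m\quad\text{and}\quad t_i\gamma'(i\pi/3)+\eta_i,$$
where $s_m,t_i\in\R$ and $\xi_m,\eta_i$ are orthogonal to $e$ and $f$. The displacements of $a_6$ and $b_3$ are the negatives of those of $a_0$ and $b_0$, and $\gamma'(\pi)=-\gamma'(0)$. Hence $s,t$ are periodic, while $\xi,\eta$ are antiperiodic. By \eqref{bond}, the form $Q_-$ is the direct sum of
$$\cos(\pi/6)\sum_{m=0}^5(s_m-s_{m+1})^2+\cos(\pi/3)\sum_{i=0}^2(t_i-t_{i+1})^2+\sum_{i=0}^2(s_{2i}-t_i)^2$$
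and of $N-2$ copies, one for each normal coordinate, of the form
\begin{equation}\label{normal}
q(\xi,\eta)=W_6(\xi)+W_3(\eta)+\sum_{i=0}^2(\xi_{2i}-\eta_i)^2
\end{equation}
on scalar antiperiodic sequences. The first summand has a kernel of dimension $1$, and $q$ has a kernel of dimension $2$ by Lemma \ref{wirtinger}. So $\ker Q_-$ has dimension $2N-3$. In both cases the kernel contains the tangent space of the orbit and has the same dimension, which proves nondegeneracy.
\end{proof}

\subsection{Fluctuations}\label{sect:3.2}
In both ground states we have $a_{2i}=b_i$. We may therefore apply the notation of Section \ref{sect:2.2} to the three spokes, obtaining spaces $\Omega_\pm$ and variances $\Var_\pm$.

\begin{proposition}\label{fluct}
The following hold.
\begin{enumerate}
\item For every $\omega\in\Omega_+$, we have $\Var_+(\ell_\omega)\geq3/2$.
\item There exists $\omega\in\Omega_-$ with $\Var_-(\ell_\omega)<3/2$.
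\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\omega_3=\omega_0$. Let $\delta$ displace $a_{2i}$ by $\omega_i/3$, displace $a_{2i+1}$ by $(\omega_i+\omega_{i+1})/6$, and displace $b_i$ by $-\omega_i/6$. Then $X_i(\delta)=\omega_i/2$, so $\ell_\omega(\delta)=3/2$. Adding the contributions of the hexagon, the triangle, and the spokes gives
$$Q_+(\delta)=\Big(\frac{2}{36}+\frac1{36}\Big)\sum_{i=0}^2|\omega_i-\omega_{i+1}|^2+\frac34=\frac{9-|\omega_0+\omega_1+\omega_2|^2}{12}+\frac34\leq\frac32.$$
The claim follows from \eqref{variance}.

(2) Since $N\geq3$, there is a unit vector $\nu$ orthogonal to $e$ and $f$. Take $\omega_i=(-1)^i\nu$. Then $\ell_\omega$ involves only the $\nu$-coordinates, and so
$$\Var_-(\ell_\omega)=\max_{\xi,\eta}\big(2\ell(\xi,\eta)-q(\xi,\eta)\big),\qquad\ell(\xi,\eta)=\sum_{i=0}^2(-1)^i(\xi_{2i}-\eta_i),$$
with $q$ as in \eqref{normal}. On antiperiodic sequences, the linear map
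$$(\xi_m,\eta_i)\mapsto(-\xi_{m+2},-\eta_{i+1})$$
has order three and preserves both $\ell$ and $q$. Since $2\ell-q$ is concave, averaging shows that its maximum is attained at a fixed point of this map. The fixed points are
$$\xi_{2i}=(-1)^iu,\quad\xi_{2i+1}=(-1)^iw,\quad\eta_i=(-1)^iv\qquad(u,v,w\in\R).$$
At such a point $\sum_m\xi_m\xi_{m+1}=0$, and we find
$$\ell=3(u-v),\qquad q=3\big(\sqrt3\,(u^2+w^2)+3v^2+(u-v)^2\big).$$
For fixed $x=u-v$, the minimum of $\sqrt3\,u^2+3v^2$ is $3x^2/(1+\sqrt3)$. Setting
$$\kappa=1+\frac{3}{1+\sqrt3}>2,$$
we conclude that $\Var_-(\ell_\omega)=\max_x(6x-3\kappa x^2)=3/\kappa<3/2$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm2}}\label{sect:3.3}
Fix $k>0$. By Propositions \ref{laplace} and \ref{ground}, as $j\to\infty$ with $\beta=j^2/k^2$ we have
$$\langle F_j\rangle_{\beta H_\pm}\longrightarrow\Phi_\pm(k)=\int_{\Omega_\pm}\exp\Big(-\frac{k^2}{2}\Var_\pm(\ell_\omega)\Big)\,d\omega>0.$$
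Proposition \ref{fluct}(1) gives $\Phi_+(k)\leq e^{-3k^2/4}$. By Proposition \ref{fluct}(2) and continuity, there are $c<3/2$ and a subset of $\Omega_-$ of measure $p>0$ on which $\Var_-(\ell_\omega)\leq c$. Hence $\Phi_-(k)\geq pe^{-ck^2/2}$, where $p$ and $c$ do not depend on $k$. Choose $k$ so large that $\Phi_-(k)>R\,\Phi_+(k)$. Every sufficiently large odd $j$, with $\beta=j^2/k^2$, then has the required property. \qed

\section{Ising variables}\label{sect:4}
Theorem \ref{mainthm2} compares two different systems. To obtain a covariance, we make them the two conditional laws of one ferromagnet. In Section \ref{sect:4.1}, we show that pair interactions can create a random sign and copy it from one site to another. Theorem \ref{mainthm} is proved in Section \ref{sect:4.2}.

\subsection{Twins and ladders}\label{sect:4.1}
Signs arise from the interaction $P_2$, which is maximal on both parallel and antiparallel pairs. Models mixing $P_1$ and $P_2$, and the Ising variables embedded in them, are familiar; see for instance \cite{SS}.

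\begin{definition}
Let $\Lambda$ and $I$ be finite sets, and attach to each $i\in I$ two distinct sites $x_i,y_i\in\Lambda$. Let $\Lambda^*$ be obtained from $\Lambda$ by adding two new sites $x_i^*,y_i^*$, called \emph{twins}, for each $i\in I$. Define $\iota\colon S^\Lambda\times\{\pm1\}^I\to S^{\Lambda^*}$ by keeping the spins on $\Lambda$ and setting
$$\sigma_{x_i^*}=\tau_i\sigma_{x_i},\qquad\sigma_{y_i^*}=\tau_i\sigma_{y_i}.$$
The \emph{twinned measure} of a ferromagnet $H$ on $\Lambda^*$ is the image under $\iota$ of the probability measure with density proportional to $e^{H\circ\iota}$.
\end{definition}

\begin{proposition}\label{twins}
The twinned measure of $H$ is a weak limit of marginals on $S^{\Lambda^*}$ of ferromagnets, each obtained from $H$ by adding sites and couplings of types $P_1$ and $P_2$.
\end{proposition}

The proof uses a mixing estimate. For $J>0$, let
$$z=\int_Se^{2J\rho\cdot\rho'}d\rho'\quad\text{and}\quad K(\rho,\rho')=z^{-1}e^{2J\rho\cdot\rho'}.$$
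Then $K$ is a symmetric Markov kernel on $S$. We denote its $L$-th iterate by $K^L$.

\begin{lemma}\label{mixing}
Let $L=\lceil e^{J/2}\rceil$. As $J\to\infty$, we have $L/z\to0$, and $K^L\to1$ uniformly on $S\times S$.
\end{lemma}

\begin{proof}
Below, $c$ denotes positive constants depending only on $N$. Restricting the integral to $\rho\cdot\rho'\geq1/2$ gives $z\geq ce^J$, and the first claim follows.

Since $1\leq z\leq e^{2J}$, we have $e^{-J\theta^2}\leq K(\rho,\rho')\leq e^{2J}$, where $\theta$ is the angle between $\rho$ and $\rho'$. Put $p=160$. Divide a shortest arc from $\rho$ to $\rho'$ into $p$ equal parts. In the integral defining $K^p(\rho,\rho')$, restrict the intermediate points to caps of radius $\pi/2p$ around the division points. Each step then has angle at most $2\pi/p$, so
$$K^p\geq ce^{-4\pi^2J/p}\geq ce^{-J/4}.$$
It follows that $K^p$ contracts the $L^1$ norm of functions of mean zero by the factor $1-ce^{-J/4}$. Using the upper bound on $K$ for the last step, we obtain
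$$\sup|K^L-1|\leq2e^{2J}\big(1-ce^{-J/4}\big)^{\lfloor(L-1)/p\rfloor},$$
which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twins}]
Let $J,M>0$ and $L=\lceil e^{J/2}\rceil$. For each $i\in I$, introduce a ladder of pairs of spins $(\rho_m,\rho_m^*)$, for $0\leq m\leq L$. Its end pairs are $(\sigma_{x_i},\sigma_{x_i^*})$ and $(\sigma_{y_i},\sigma_{y_i^*})$, and its other spins are new. For each ladder, add to $H$ the terms
$$M\sum_{m=0}^LP_2(\rho_m\cdot\rho_m^*)+J\sum_{m=0}^{L-1}(\rho_m\cdot\rho_{m+1}+\rho_m^*\cdot\rho_{m+1}^*).$$
The result is a ferromagnet of the required kind.

First let $M\to\infty$. The probability measure proportional to $e^{MP_2(\rho\cdot\rho^*)}d\rho^*$ tends weakly to the uniform measure on $\{\pm\rho\}$, and its normalizing constant does not depend on $\rho$. Each starred spin occurs in exactly one term with coefficient $M$, paired with an unstarred spin, and the rest of the density is a fixed positive continuous function. In the limit we may therefore substitute $\rho_m^*=t_m\rho_m$, with signs $t_m$ that are independent and uniform a priori. The weight of a ladder becomes
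$$\prod_{m=0}^{L-1}\exp\big(J(1+t_mt_{m+1})\,\rho_m\cdot\rho_{m+1}\big).$$
Divide each factor by $z$. It then equals $K(\rho_m,\rho_{m+1})$ if $t_m=t_{m+1}$, and $1/z$ otherwise. Now integrate over $\rho_1,\dots,\rho_{L-1}$. A sequence $(t_m)$ with no change of sign contributes $K^L(\rho_0,\rho_L)$. A sequence with $d\geq1$ changes contributes exactly $z^{-d}$, because $K$ has integral $1$ in each variable. Summing over $t_1,\dots,t_{L-1}$, we find that the ladder has total weight
$$\mathbf 1_{\{t_0=t_L\}}K^L(\rho_0,\rho_L)+r,\qquad0\leq r\leq(1+1/z)^L-1.$$
By Lemma \ref{mixing}, this tends uniformly to $\mathbf 1_{\{t_0=t_L\}}$ as $J\to\infty$. The iterated limit of the marginals is therefore the twinned measure. Since weak convergence on $S^{\Lambda^*}$ is metrizable, a diagonal sequence has the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{sect:4.2}
By Theorem \ref{mainthm2}, we may fix $\beta>0$ and an odd $j$ such that
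\begin{equation}\label{gap}
\langle F_j\rangle_{\beta H_-}>\langle F_j\rangle_{\beta H_+}.
\end{equation}
Let $\Lambda$ be the set of nine sites in \eqref{hamiltonian}. Introduce three signs $\tau$, $\lambda$, $\mu$, attached to the pairs $(a_0,b_0)$, $(b_0,a_2)$, $(b_1,b_2)$ respectively. We name the six twins by their values
$$\tau a_0,\quad\tau b_0,\quad\lambda b_0,\quad\lambda a_2,\quad\mu b_1,\quad\mu b_2.$$
For $\varepsilon>0$, consider
$$H=\beta H_\tau+\varepsilon P_j(a_0\cdot\lambda b_0)+\varepsilon P_j(\lambda a_2\cdot\mu b_1),$$
where the spins $a_6$ and $b_3$ in $H_\tau$ are the twins $\tau a_0$ and $\tau b_0$. This is a ferromagnet on $\Lambda^*$. We claim that the pair observables
$$A=P_j(a_4\cdot\mu b_2)\quad\text{and}\quad B=a_0\cdot\tau a_0$$
have negative covariance in its twinned measure when $\varepsilon$ is small.

Write $p_i=P_j(a_{2i}\cdot b_i)$. Since $j$ is odd, in the twinned measure we have
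$$H=\beta H_\tau+\varepsilon\lambda p_0+\varepsilon\lambda\mu p_1,\qquad A=\mu p_2,\qquad B=\tau.$$
Summing over the signs $\lambda$ and $\lambda\mu$, whose product is $\mu$, gives
$$\E[A\mid\tau]=\frac{\langle p_2\sinh(\varepsilon p_0)\sinh(\varepsilon p_1)\rangle_{\beta H_\tau}}{\langle\cosh(\varepsilon p_0)\cosh(\varepsilon p_1)\rangle_{\beta H_\tau}}=\varepsilon^2\langle F_j\rangle_{\beta H_\tau}+O(\varepsilon^4).$$
Both values of $\tau$ have positive probability. So for small $\varepsilon$, \eqref{gap} yields
$$\Cov(A,B)=2\,\P(\tau=1)\,\P(\tau=-1)\big(\E[A\mid\tau=1]-\E[A\mid\tau=-1]\big)<0,$$
as claimed. The functions $A$ and $B$ are continuous on $S^{\Lambda^*}$. By Proposition \ref{twins}, their covariance is also negative in some ferromagnet involving only $P_1$, $P_2$, and $P_j$. \qed

\section{Coefficientwise inequalities}\label{sect:5}
In this section, we prove Theorem \ref{mainthm3}. Section \ref{sect:5.1} shows that the coefficientwise inequality is equivalent to Ginibre's auxiliary inequality. Section \ref{sect:5.2} evaluates an instance of the latter on five spins, and Section \ref{sect:5.3} concludes.

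\subsection{Duplicate variables}\label{sect:5.1}
Let $\sigma$ and $\sigma'$ be independent uniform configurations, and for a function $m$ write $m=m(\sigma)$ and $m'=m(\sigma')$. The \emph{Ginibre inequality} asserts that
\begin{equation}\label{ginibre}
\iint\prod_{i=1}^r(m_i+\epsilon_im_i')\,d\sigma\,d\sigma'\geq0
\end{equation}
for all monomials $m_i$ and signs $\epsilon_i$. For $H=\sum_iJ_im_i$ we have the standard identity
\begin{equation}\label{duplicate}
Z^2\Cov_H(A,B)=\frac12\iint(A-A')(B-B')\exp\Big(\sum_iJ_i(m_i+m_i')\Big)\,d\sigma\,d\sigma'.
\end{equation}
Thus, as noted in \cite{Abd}, the coefficientwise second Griffiths inequality is the case of \eqref{ginibre} with exactly two minus signs. This case already contains the general one.

\begin{proposition}\label{reduction}
If the Ginibre inequality fails in a system of $n$ spins, then the coefficientwise second Griffiths inequality fails in a system of $n+2$ spins.
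\end{proposition}

\begin{proof}
Suppose the integral in \eqref{ginibre} has value $D<0$. The number of minus signs is even, since otherwise exchanging $\sigma$ and $\sigma'$ would give $D=0$. Add two new spins, and let $t$ be their inner product. Define monomials $\tilde m_0=t^2$ and
$$\tilde m_i=\begin{cases}m_i&\text{if $\epsilon_i=1$,}\\ t\,m_i&\text{if $\epsilon_i=-1$,}\end{cases}\qquad1\leq i\leq r.$$
Take $H=\sum_{i=0}^rJ_i\tilde m_i$ and $A=B=t$. Integrating $\prod_{i=1}^r(\tilde m_i+\tilde m_i')$ over both copies of the original spins gives a polynomial $G(t,t')$, which satisfies
$$G(1,-1)=G(-1,1)=D.$$
By \eqref{duplicate}, the coefficient of $J_0^dJ_1\cdots J_r$ in $Z^2\Cov_H(A,B)$ is
\begin{equation}\label{coefficient}
\frac1{2\,d!}\iint(t-t')^2\,G(t,t')\,(t^2+t'^2)^d\,d\nu(t)\,d\nu(t'),
\end{equation}
where $\nu$ is the law of $t$. The measure $\nu$ is symmetric and has support $[-1,1]$. As $d\to\infty$, the probability measure proportional to $(t^2+t'^2)^d\,d\nu\,d\nu$ therefore tends weakly to the uniform measure on the four points $(\pm1,\pm1)$. The mean of $(t-t')^2G(t,t')$ over these points is $2D$. Hence \eqref{coefficient} is negative for all large $d$.
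\end{proof}

\subsection{Five spins}\label{sect:5.2}
The failure of \eqref{ginibre} for $N\geq3$ is due to Sylvester \cite{Sylvester}. We include a direct computation of one instance to keep the argument self-contained.

\begin{proposition}\label{k5}
Write $s_{xy}=\sigma_x\cdot\sigma_y$. Then
$$\iint\prod_{1\leq x<y\leq5}(s_{xy}-s_{xy}')\,d\sigma\,d\sigma'=-\frac{96(N-2)(N^2-1)}{N^8(N+2)^4}.$$
\end{proposition}

\begin{proof}
For a set $E$ of edges of the complete graph $K_5$, let $M(E)=\int\prod_{e\in E}s_e\,d\sigma$. As there are ten edges, the integral equals
$$D=\sum_E(-1)^{|E|}M(E)M(E^c).$$
We have $M(E)=0$ unless every vertex has even degree in $E$. There are $64$ such sets: the empty set, $10$ triangles, $15$ four-cycles, the complements of these, and $12$ five-cycles. We evaluate them using
\begin{align*}
\int_S(\rho\cdot u_1)(\rho\cdot u_2)\,d\rho&=\frac{u_1\cdot u_2}{N},\\
\int_S\prod_{i=1}^4(\rho\cdot u_i)\,d\rho&=\frac{(u_1\cdot u_2)(u_3\cdot u_4)+(u_1\cdot u_3)(u_2\cdot u_4)+(u_1\cdot u_4)(u_2\cdot u_3)}{N(N+2)}.
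\end{align*}
A cycle of length $l$ has $M=N^{1-l}$. The complement of a five-cycle is a five-cycle. The complement of a four-cycle consists of two triangles with a common vertex, and has $M=N^{-4}$. The complement of the triangle on $\{1,2,3\}$ has
$$M=N^{-3}\int s_{45}^4\,d\sigma=\frac{3}{N^4(N+2)}.$$
For the whole graph, integrating first over $\sigma_5$ and then over $\sigma_4$ gives
\begin{align*}
M(K_5)&=\frac{3}{N(N+2)}\int s_{12}^2s_{34}^2s_{13}s_{14}s_{23}s_{24}\,d\sigma\\
&=\frac{3}{N^2(N+2)^2}\int\big(s_{12}^3s_{13}s_{23}+2s_{12}^2s_{13}^2s_{23}^2\big)\,d\sigma\\
&=\frac{3}{N^2(N+2)^2}\Big(\frac{3}{N^2(N+2)}+\frac{2(N+8)}{N^2(N+2)^2}\Big)=\frac{3(5N+22)}{N^4(N+2)^4}.
\end{align*}
Collecting terms, we obtain
$$D=\frac{6(5N+22)}{N^4(N+2)^4}-\frac{60}{N^6(N+2)}+\frac{30}{N^7}-\frac{12}{N^8}.$$
The stated value follows from the identity
\[N^4(5N+22)-10N^2(N+2)^3+(5N-2)(N+2)^4=-16(N-2)(N^2-1).\qedhere\]
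\end{proof}

\subsection{Proof of Theorem \ref{mainthm3}}\label{sect:5.3}
For $N\geq3$, Proposition \ref{k5} shows that the Ginibre inequality fails on five spins. By Proposition \ref{reduction}, the coefficientwise second Griffiths inequality fails on seven. Explicitly, one may take $A=B=s_{67}$ and
$$H=J_0\,s_{67}^2+\sum_{1\leq x<y\leq5}J_{xy}\,s_{67}\,s_{xy}.$$
The coefficient of $J_0^d\prod_{x<y}J_{xy}$ in $Z^2\Cov_H(A,B)$ is then negative for all large $d$. \qed

\end{document}
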